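\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dist}{dist}

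\begin{document}

\title{On the depth of maximal Hopf subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a maximal Hopf subalgebra has large depth only if it comes from a subgroup of a finite group. Let $H$ be a semisimple Hopf algebra whose representation category is unitary, for example a Kac algebra, and let $K$ be a maximal Hopf subalgebra of index $n$. Then either $K\subset H$ maps onto a twisted inclusion of group algebras with the same index and, up to one, the same depth, or its depth is at most $2^{13+4\sqrt{\log_2 n}}$. For large $n$ the depth is therefore at most $2\sqrt n$, unless the group attached to the inclusion is $S_n$ or $A_n$. The proof rests on a dichotomy for minimal \'etale algebras in unitary braided fusion categories, which also applies to fusion subcategories and to conformal nets.
\end{abstract}

\maketitle

\section{Introduction}

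The depth of an inclusion of semisimple algebras counts the rounds of induction and restriction that are needed before new constituents stop appearing. Let $M$ be the inclusion matrix and write $M^2=MM^t$, $M^3=MM^tM$, and so on. The depth is the least $d\geq 2$ such that $M^{d+1}\leq qM^{d-1}$ for some $q>0$. Burciu, Kadison and K\"ulshammer \cite{BKK} studied this number for subgroups and for Hopf subalgebras of semisimple Hopf algebras. They showed that depth two is normality. At the other extreme, they showed that $S_{n-1}<S_n$ has depth $2n-3$.

For maximal subgroups the sources of large depth are known. By \cite[Theorem 6.9]{BKK}, a subgroup has depth at most $2b$ if its core is an intersection of $b$ conjugates, that is, if the action on cosets has a base of size $b$. The work of Babai \cite{Ba}, Cameron \cite{Ca} and Liebeck \cite{Li} on primitive permutation groups therefore applies. A maximal subgroup of index $n$ has depth $O(\log n)$ unless the action is built from alternating groups acting on subsets. Burness \cite{Bu} has obtained much finer results for almost simple groups.

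A Hopf subalgebra has no conjugates and no set of cosets, so this argument is not available for it. The general bounds in \cite{BKK,K} involve quantities such as the number of simple modules, and not the index. This leaves open whether Hopf algebras provide new maximal inclusions that are as deep as those of the symmetric groups.

We prove that they do not. We assume that $\Rep H$ has a unitary structure. This holds for Kac algebras and for all weakly group-theoretical Hopf algebras \cite{G2}, and we know of no semisimple Hopf algebra for which it fails. Theorem~\ref{th-hopf} gives two possibilities for a maximal Hopf subalgebra $K\subset H$ of index $n$. In the first, the inclusion maps onto a Drinfeld twist of an inclusion of group algebras of index $n$, and the two depths differ by at most one. In the second, the depth satisfies
$$ d(K,H)\ \leq\ 2^{13+4\sqrt{\log_2 n}}\ =\ n^{o(1)}. $$
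The classification of finite simple groups is not used here. With it, the theorem of Liebeck and the bound $\sqrt n$ of Halasi, Liebeck and Mar\'oti \cite{HLM} carry over to Hopf subalgebras (Corollary~\ref{cor-hopf}).

The substitute for the set of cosets is a commutative algebra $A$ in the Drinfeld center of $\Rep H$. Our main result, Theorem~\ref{th-main}, concerns any minimal \'etale algebra $A$ of dimension $n$ in a unitary braided fusion category. Either $A$ is the algebra of functions on a primitive $G$-set, or a tensor power of $A$ with exponent $n^{o(1)}$ already contains every simple object that $A$ generates.

Bischoff \cite{Bf} attached a hypergroup to such an algebra. Its elements take the place of the orbitals of a permutation group, and we call them colors. Babai's method of distinguishing pairs by random points \cite{Ba} can be adapted to them. On its own it cannot give the theorem, since it applies equally to $S_n$. The additional ingredient is an inequality for the commutator of the two diagonals of a square (Proposition~\ref{prop-square}). It shows that, when one color dominates, the braiding on a minimal algebra cannot be very close to symmetric without being symmetric. A braiding that is far from symmetric in turn makes the tensor powers of $A$ spread out quickly.

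In Section~2 we express depth through tensor powers and give a second moment criterion for bounding it. Section~3 introduces colors and shows that plane graphs carry consistent random colorings. In Section~4 we estimate how well colors distinguish points, and Section~5 treats the braiding. The dichotomy for \'etale algebras is proved in Section~6. Section~7 applies it to Hopf subalgebras and gives examples.

The ground field is $\C$. We follow \cite{EGNO} for fusion categories. We write $\dim$ for Frobenius--Perron dimension, and unitary categories carry their positive spherical structure, with trace $\Tr$.

\section{Depth and tensor powers}

Let $X$ be an object of a fusion category that has $\one$ as a constituent, and let $\langle X\rangle$ be the fusion subcategory it generates. The \emph{covering number} $\cn(X)$ is the least $t\geq0$ such that every simple object of $\langle X\rangle$ occurs in $X^{\ot t}$. Applying a tensor functor to $X$ cannot increase this number. Moreover
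\begin{equation}\label{eq-order}
\dim\langle X\rangle\leq(\dim X)^{2\cn(X)}.
\end{equation}

The following is a special case of a result of Kadison \cite{K}. We include the short proof.

\begin{prop}\label{prop-depth}
Let $K\subseteq H$ be semisimple Hopf algebras. Put $V=\Res\Ind\one\in\Rep K$ and $e=\cn(V)$. Then $2e+1\leq d(K,H)\leq 2e+2$.
\end{prop}

\begin{proof}
By the projection formula \cite[Lemma 5.1]{BKK}, the row of $M^{2t+1}$ belonging to a simple $K$-module $W$ lists the multiplicities in
$$\Ind W\ot(\Ind\one)^{\ot t}\cong\Ind(W\ot V^{\ot t}).$$
Hence $M^{2e+3}\leq qM^{2e+1}$ for some $q$. The entry of this row at the trivial $H$-module is the multiplicity of $W^*$ in $V^{\ot t}$. So if $e\geq1$, no inequality $M^{2e+1}\leq qM^{2e-1}$ holds.
\end{proof}

In a unitary fusion category we write $\tau$ for the trace on an endomorphism algebra, normalized by $\tau(\id)=1$. The last step of the next proof is a familiar argument with Plancherel measure; compare \cite{Se}.

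\begin{lemma}\label{lem-mix}
Let $X$ be an object of a unitary fusion category, containing $\one$ and of dimension $n$. Let $0<\eta<1$. Suppose that for every $t\geq1$ there is $\Theta_t\in\End(X^{\ot(t+1)})$ with the following properties:
\begin{enumerate}
\item $\Theta_t/n$ is an average of orthogonal projections whose images are isomorphic to $X^{\ot t}$;
\item $\tau(\Theta_t^2)\leq1+n(1-\eta)^{t-1}$.
\end{enumerate}
Then $\cn(X)\leq4+(4/\eta)\ln(2\sqrt n/\eta)$.
\end{lemma}

\begin{proof}
For simple $Y\in\langle X\rangle$ put $\mu_t(Y)=n^{-t}[X^{\ot t}:Y]\dim Y$. This is the distribution at time $t$ of the Markov chain given by tensoring with $X$. The chain is irreducible and aperiodic, so $\mu_t$ tends to the stationary distribution $\mu(Y)=(\dim Y)^2/\dim\langle X\rangle$.

Let $z_Y$ be the central projection of $\End(X^{\ot(t+1)})$ belonging to $Y$. Then $\tau(z_Y)=\mu_{t+1}(Y)$, and $\tau(z_Y\Theta_t)=\mu_t(Y)$ by (1). In particular $\tau(\Theta_t)=1$. For a suitable choice of signs in $z=\sum\pm z_Y$, the Cauchy--Schwarz inequality gives
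$$\|\mu_t-\mu_{t+1}\|_1=\tau(z(\Theta_t-1))\leq(\tau(\Theta_t^2)-1)^{1/2}\leq\sqrt n\,(1-\eta)^{(t-1)/2}.$$
Summing, we get $\|\mu_t-\mu\|_1\leq(2\sqrt n/\eta)e^{-\eta(t-1)/2}$. This is less than $1$ for $t=\lfloor(2/\eta)\ln(2\sqrt n/\eta)\rfloor+2$. For this $t$, the set $S$ of constituents of $X^{\ot t}$ has $\mu(S)>1/2$.

Let $Y\in\langle X\rangle$ be simple, and let $S'$ be the set of constituents of the objects $Y\ot W^*$ with $W\in S$. Multiplication by $Y$ scales the regular element $\sum_W(\dim W)W$ by $\dim Y$. Therefore
$$Y\cdot\sum_{W\in S}(\dim W)W^*\ \leq\ \dim Y\sum_{W'\in S'}(\dim W')W'.$$
Taking dimensions gives $\mu(S')\geq\mu(S)$. So $S$ meets $S'$, and $Y$ occurs in $X^{\ot 2t}$.
\end{proof}

\section{\'Etale algebras and colored graphs}

In Sections 3--6, $\cB$ is a unitary braided fusion category with braiding $c$ and twist $\theta$. We fix a connected \'etale algebra $A\neq\one$ in $\cB$. Thus $A$ is commutative and separable, and $\Hom(\one,A)=\C$. Put $n=\dim A$. This is a real number, and $n\geq2$. We call $A$ \emph{minimal} if its only \'etale subalgebras are $\one$ and $A$.

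By \cite{CGGH}, $A$ is isomorphic to a Q-system. So we may assume that its multiplication $m$, its unit $\iota$ and their adjoints form a symmetric Frobenius algebra with
$$mm^*=\id,\qquad \iota^*\iota=n.$$
A commutative symmetric Frobenius algebra has $\theta_A=\id$ \cite{FFRS}. We identify $A$ with its dual by means of $m^*\iota$. For $f\in\End(A)$ we write $f^t$ for the transpose and put $\bar f=(f^*)^t$. We also put
$$f\circ g=m(f\ot g)m^*,\qquad J=\iota\iota^*.$$
The \emph{Schur product} $\circ$ is associative and commutative, with unit $J$. Composition is written $fg$.

\subsection{Graphs in space}
Take a finite graph embedded in $\R^3$, with edges oriented and labelled by elements of $\End(A)$. An unlabelled edge carries the identity. Placing an iterated multiplication at each vertex, we obtain a diagram in $\cB$, and hence a number, the \emph{value} of the graph. A graph with free ends on two horizontal planes gives a morphism between tensor powers of $A$ in the same way. We multiply labels along a path in the order in which they are met, as for matrices. The axioms for $A$ give the following rules.
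\begin{enumerate}
\item[(G1)] The value depends only on the isotopy class of the graph. No framing and no ordering of the edges at a vertex is needed, since $\theta_A=\id$ and $mc=m$.
\item[(G2)] An unlabelled edge with distinct ends may be contracted. An edge labelled $J$ may be deleted. An isolated vertex has value $n$. Reversing an edge replaces $f$ by $f^t$.
\item[(G3)] Two parallel edges $f,g$ that bound a disc whose interior misses the graph may be replaced by one edge $f\circ g$.
\item[(G4)] The adjoint is given by the mirror image, with every label $f$ replaced by $\bar f$.
\end{enumerate}

Let $P$ be a finite subset of the plane, and let $A^{\ot P}$ have one tensor factor for each point. Let $\gamma$ be an oriented simple arc that joins two points of $P$ and misses the others. Define $f_\gamma\in\End(A^{\ot P})$ by the graph that consists of vertical strands over $P$ and one horizontal edge along $\gamma$, labelled $f$. For two points joined by a segment we write $f^\sharp\in\End(A\ot A)$.

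\begin{lemma}\label{lem-arc}
The map $f\mapsto f_\gamma$ is injective, and $f_\gamma g_\gamma=(f\circ g)_\gamma$, $(f_\gamma)^*=\bar f_\gamma$, $J_\gamma=\id$. Operators belonging to arcs with disjoint interiors commute. Conjugation by a braid moves the arc by that braid.
\end{lemma}

\begin{proof}
One recovers $f$ by putting units on the lower ends of all strands. The formulas follow from (G2)--(G4). Edges along arcs with disjoint interiors can be moved vertically past each other by (G1). The last assertion is also an instance of (G1).
\end{proof}

\subsection{Colors}
By Lemma~\ref{lem-arc}, $\End(A)$ is a commutative $C^*$-algebra under $\circ$ and $f\mapsto\bar f$. Let $r_i$ ($i\in I$) be its minimal projections. We call the indices \emph{colors}. Up to normalization the $r_i$ form the hypergroup of \cite{Bf}.

For any $f$, the map $\id\circ f$ is $A$-linear, and hence a scalar. So $\id$ is one of the $r_i$, and we denote it by $r_0$. Transposition permutes the $r_i$, and we write $r_i^t=r_i^*=r_{\bar\imath}$. Define $w_i$ by $r_i\iota=w_i\iota$. Then
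\begin{equation}\label{eq-orth}
\Tr(r_ir_j^*)=\iota^*(r_i\circ r_j)\iota=\begin{cases}nw_i&\text{if }i=j,\\0&\text{otherwise,}\end{cases}
\qquad \Tr(r_i^\sharp)=nw_i .
\end{equation}
Thus $w_i=w_{\bar\imath}>0$ and $w_0=1$. Since $\sum_i r_i=J$, the numbers $\pi_i=w_i/n$ form a probability distribution $\pi$ on $I$.

\begin{example}
Let $\cB=\Rep G$ and $A=\C^\Omega$ for a transitive $G$-set $\Omega$. The $r_i$ are the adjacency matrices of the orbitals, and the $w_i$ are the subdegrees. The algebra is minimal exactly when the action is primitive.
\end{example}

\subsection{Random points}
In the example, any number of random points of $\Omega$ have jointly distributed colors. For general $A$ this remains true along the edges of a plane graph.

\begin{lemma}\label{lem-pos}
A plane graph whose labels are among the $r_i$ has nonnegative value. This remains so if we add a round circle, labelled by an object of $\cB$, that misses the graph, is perpendicular to the plane and has its center in the plane.
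\end{lemma}

\begin{proof}
Using $r_i=r_i\circ\bar r_i$, replace each edge by two edges, one slightly above the plane and one slightly below it. Stretch each vertex into a vertical unlabelled edge. The upper half of the new diagram is the mirror image of the lower half. By (G4) the value has the form $v^*v$.
\end{proof}

Take a plane graph with $N$ vertices. Give each coloring of its edges the probability $n^{-N}$ times its value. Summing over the colors of an edge deletes the edge. So these are probability distributions, and they are consistent under passing to subgraphs. We write $r(x,y)$ for the random color of the edge from $x$ to $y$. The following properties are used often.
\begin{enumerate}
\item[(P1)] The colors of the edges of a tree are independent, with distribution $\pi$.
\item[(P2)] Write $r_ir_j=\sum_kp_{ij}^kr_k$. In a triangle,
$$\Pr[\,r(x,y)=i,\ r(y,z)=j\mid r(x,z)=k\,]=p_{ij}^k/n.$$
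In particular $p_{ij}^k\geq0$.
\item[(P3)] The colorings of two triangles with a common edge are independent, given the color of that edge.
\end{enumerate}
Here (P1) follows by removing leaves and (P2) follows from \eqref{eq-orth}. For (P3), the graph consists of three paths with common ends, and its value is
$$\iota^*\big((r_ir_j)\circ r_k\circ(r_{i'}r_{j'})\big)\iota=nw_k\,p_{ij}^k\,p_{i'j'}^k.$$
The complete graph on four vertices is planar. We may therefore speak of four random points and of all six colors between them.

The next lemma is the biprojection argument of Bisch \cite{Bi}.

\begin{lemma}\label{lem-conn}
If $A$ is minimal and $j\neq0$, then every color occurs in some power of $r_0+r_j+r_j^*$.
\end{lemma}

\begin{proof}
Let $I'$ be the set of colors that occur. Put $W=\sum_{k\in I'}w_k>1$ and $e=W^{-1}\sum_{k\in I'}r_k$. If two sides of a triangle of positive probability have colors in $I'$, so does the third. Comparing coefficients in $r_kJ=w_kJ$ therefore gives $r_ke=w_ke$ for $k\in I'$. So $e$ is an orthogonal projection, and $e\iota=\iota$.

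From $m(e\ot e)m^*=e/W$ we get $(1-e)m(e\ot e)=0$. Hence the image of $e$ is a subalgebra whose multiplication is a multiple of a coisometry. Such an algebra is a Q-system \cite{LRo}, so it is \'etale. Its dimension is $\Tr e=n/W<n$. Minimality gives $W=n$, that is, $I'=I$.
\end{proof}

\section{Distance between colors}

In this section $A$ is minimal. For colors $i,l$ put
\begin{align*}
\partial_i(l)&=\Pr[\,r(y,x')\neq i\mid r(y,x)=i,\ r(x,x')=l\,],\\
\partial(l)&=\Pr[\,r(y,x')\neq r(y,x)\mid r(x,x')=l\,]=\sum_i\pi_i\,\partial_i(l).
\end{align*}
For permutation groups, $n\,\partial(l)$ is Babai's distinguishing number. Put
$$\delta_i=\min_{l\neq0}\partial_i(l),\qquad \delta=\min_{l\neq0}\partial(l).$$
We fix a color $\omega$ with $\pi_\omega$ maximal, and write
$$\rho=1-\pi_\omega>0,\qquad \lambda=\sqrt{\log_2n}\geq1.$$

Fix a color $j\neq0$. Let $|l|$ be the least $s$ such that $r_l$ occurs in $(r_0+r_j+r_j^*)^s$. This length is finite by Lemma~\ref{lem-conn}, and $|\bar l|=|l|$. The lengths of the sides of a triangle of positive probability satisfy the triangle inequality. Put $v(s)=\sum_{|l|\leq s}w_l$, so that $1=v(0)\leq v(s)\leq n$.

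\begin{lemma}\label{lem-triangle}
For a function $h:I\to\C$ and $p\geq1$, let
$$D(l)=\E\big[\,|h(r(y,x))-h(r(y,x'))|^p\ \big|\ r(x,x')=l\,\big]^{1/p}.$$
Then $D(l)\leq|l|\,D(j)$. In particular $\partial_i(l)\leq|l|\,\partial_i(j)$ for every $i$.
\end{lemma}

\begin{proof}
Clearly $D(0)=0$ and $D(\bar l)=D(l)$. Suppose that $r_l$ occurs in $r_{l'}r_{l''}$. Take four random points $x,x',x'',y$, and condition on $r(x,x')=l'$, $r(x',x'')=l''$ and $r(x,x'')=l$. By (P3), the numbers $D(l'),D(l''),D(l)$ are the mutual $L^p$-distances of $h(r(y,x))$, $h(r(y,x'))$ and $h(r(y,x''))$ on this probability space. So $D(l)\leq D(l')+D(l'')$, and the first assertion follows by induction. If $h$ is the indicator of $i$ and $p=1$, then $D(l)=2\pi_i\,\partial_i(l)$ by (P1).
\end{proof}

The next lemma says that balls grow quickly if some color is hard to leave. It is modelled on the growth estimates for distance-uniform graphs in \cite{ADHL,LLM}.

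\begin{lemma}\label{lem-growth}
Let $i$ be a color and $s\geq0$ an integer. If $\pi_i\leq1/2$ or $s<|i|$, then
$$v(s)\leq2\,v(2s+1)\max_{|l|\leq2s+1}\partial_i(l).$$
\end{lemma}

\begin{proof}
Let $\dist(i,k)$ be the least $t$ such that $r_k$ occurs in $r_i(r_0+r_j+r_j^*)^t$. As $k$ varies, these numbers fill an interval of integers. Put
$$o(k)=\Pr[\,r(y,u)\neq i\mid r(y,z)=k,\ |r(z,u)|\leq s\,].$$
If $\dist(i,k)>s$, then $o(k)=1$.

Some color $k$ has $o(k)\geq1/2$. Under the first hypothesis this holds because $\sum_k\pi_k\,o(k)=1-\pi_i$. Under the second we take $k=0$. We may also assume that $\dist(i,k)\leq s+1$, since otherwise there is a color at distance exactly $s+1$, and it serves as well.

So there is a triangle $y,x,z$ of positive probability with $r(y,x)=i$, $r(y,z)=k$ and $|r(x,z)|\leq s+1$. Condition on its coloring and add a fourth point $u$. By (P1) and (P3), the event
$$r(y,u)\neq i,\quad |r(z,u)|\leq s$$
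has probability $o(k)v(s)/n$. It implies the event
$$r(y,u)\neq i,\quad |r(x,u)|\leq2s+1,$$
whose probability is $\sum_{|l|\leq2s+1}\pi_l\,\partial_i(l)$ for the same reasons.
\end{proof}

\begin{prop}\label{prop-dist}
{\rm(i)} One has $\delta\geq\rho\,2^{-3\lambda/2-2}$.

{\rm(ii)} Suppose that $\rho\leq2^{-\lambda-2}$. Then $|l|\leq2^{\lambda+1}$ for all $l$ and every choice of $j\neq0$. Moreover $\delta_\omega\geq\rho\,2^{-\lambda-1}$.
\end{prop}

\begin{proof}
(i) Let $i\neq\omega$, so that $\pi_i\leq1/2$. Lemmas~\ref{lem-triangle} and~\ref{lem-growth} give
$$v(2^t-1)\leq2^{t+2}\,\partial_i(j)\,v(2^{t+1}-1)\qquad(t\geq0).$$
In particular $\partial_i(j)>0$. Write $\partial_i(j)=2^{-a}$ and multiply these inequalities for $0\leq t<N=\lceil\lambda\rceil$. This gives $Na-N(N+3)/2\leq\lambda^2$, and so $a\leq3\lambda/2+2$. Now sum over $i\neq\omega$ with weights $\pi_i$.

(ii) Here $\omega\neq0$, since $\pi_0\leq1/2$. By (P1), every $l$ satisfies
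$$\partial_\omega(l)\leq\rho/\pi_\omega\leq2\rho\leq2^{-\lambda-1}.$$
Lemma~\ref{lem-growth} then gives $v(2^{t+1}-1)\geq2^\lambda v(2^t-1)$ whenever $2^t\leq|\omega|$. Since $n=2^{\lambda^2}$, there are at most $\lambda$ such $t\geq0$. Hence $|\omega|<2^\lambda$.

As $\partial_\omega(l)<1$, every color $l$ is a side of a triangle whose other two sides have color $\omega$. Thus $|l|\leq2|\omega|\leq2^{\lambda+1}$. Finally,
$$\rho=\sum_l\pi_l\,\partial_\omega(l)\leq2^{\lambda+1}\partial_\omega(j)$$
by (P1) and Lemma~\ref{lem-triangle}.
\end{proof}

\section{Commuting and noncommuting colors}

We now bring in the double braiding $c^2=c_{A,A}c_{A,A}$.

\begin{definition}
A color $j$ is \emph{commuting} if $c^2r_j^\sharp=r_j^\sharp$. Let $\kappa$ be the sum of the $\pi_j$ over the noncommuting colors.
\end{definition}

Conjugation by $c$ shows that $j$ is commuting if and only if $\bar\jmath$ is. Since $\sum_jr_j^\sharp=\id$, we have $\kappa=0$ if and only if $c^2=\id$. We first show that a noncommuting color is far from commuting.

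\begin{lemma}\label{lem-half}
If $j$ is noncommuting, then $0\leq\Tr(c^2r_j^\sharp)\leq nw_j/2$.
\end{lemma}

\begin{proof}
The $A$-modules in $\cB$ form a fusion category $\cB_A$, and the local modules form a fusion subcategory $\cB_A^0$ \cite{KO,DMNO}. The free module $N=A\ot A$ is a separable algebra in $\cB_A$. Its algebra of invariants is $\Hom_\cB(\one,A\ot A)\cong(\End(A),\circ)$. An element $f$ of this algebra acts on $N$ from either side as $f^\sharp$. Hence the image $N_j$ of $r_j^\sharp$ is a connected separable algebra in $\cB_A$. Its dimension in $\cB$ is $nw_j$.

Let $N_j^0$ be the largest local submodule of $N_j$. It is the internal endomorphism algebra of the regular $N_j$-module for the action of $\cB_A^0$. So it is a connected separable subalgebra. In the fusion category of $N_j^0$-bimodules, an object $Y$ has Frobenius--Perron dimension $\dim Y/\dim N_j^0$, and this is at least $1$ if $Y\neq0$. Take $Y=N_j/N_j^0$. It follows that either $N_j=N_j^0$ or $\dim N_j^0\leq nw_j/2$.

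Now $c^2=\theta_N$, since $\theta_A=\id$. Let $V$ be a simple submodule of $N$, with action $\mu:A\ot V\to V$. If $V$ is local, then $\theta_V$ is $A$-linear and so is a scalar. The scalar is $1$, because $\Hom_\cB(A,V)=\Hom_{\cB_A}(N,V)\neq0$.

If $V$ is not local, then the projection $\mu\,c_{V,A}c_{A,V}\,\mu^*$ onto its local part is zero \cite[Section 4]{KO}. By naturality of the twist, this projection equals $\theta_V\,\mu(\id\ot\theta_V^{-1})\mu^*$. The operator $\mu(\id\ot\theta_V^{-1})\mu^*$ has the same trace as $\theta_V^{-1}$. Hence $\Tr\theta_V=0$.

We conclude that $\Tr(c^2r_j^\sharp)=\dim N_j^0$, and that $j$ is commuting if $N_j=N_j^0$.
\end{proof}

\subsection{The Hopf link pairing}
Put $b_i=r_i^*r_i/(nw_i)$. This is a positive operator of trace one, and $b_0=\id/n$. Define
$$\Lambda_i=(\id\ot\Tr)\big((\id\ot b_i)c^2\big)\in\End(A),\qquad \sigma(k,i)=1-\Tr\big((b_k\ot b_i)c^2\big).$$
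Conjugation by $c$ shows that $\sigma$ is symmetric.

\begin{lemma}\label{lem-sigma}
One has $\Lambda_i=\sum_j\nu_i(j)\,r_j/w_j$ for a probability distribution $\nu_i$ on $I$. The numbers $\sigma(k,i)$ are real, and
$$\sigma(0,0)=1-\nu_0(0)\geq\kappa/2,\qquad \sigma(k,k)\geq\delta_k^2\,\kappa/2 .$$
\end{lemma}

\begin{proof}
As $b_i$ is positive of trace one, $\Lambda_i$ is a convex combination of operators $(\dim X)^{-1}(\id\ot\Tr)(c_{X,A}c_{A,X})$ with $X$ simple. By \eqref{eq-orth}, $n\,\nu_i(j)=\Tr(\Lambda_ir_j^*)$. This is a positive combination of the values of a circle labelled $r_j^*$ with a meridian labelled $X$. So it is nonnegative by Lemma~\ref{lem-pos}. The $\nu_i(j)$ sum to one, because $\Lambda_i\iota=\iota$.

Evaluating a triangle gives $\Tr(b_kr_j)/w_j=1-\partial_k(j)$. Therefore
$$\sigma(k,i)=1-\Tr(b_k\Lambda_i)=\sum_j\nu_i(j)\,\partial_k(j).$$
Since $\partial_0(j)=1$ for $j\neq0$, this gives $\sigma(0,i)=1-\nu_i(0)$ and $\sigma(k,i)\geq\delta_k\,\sigma(0,i)$. Applying the inequality twice and using symmetry, we get $\sigma(k,k)\geq\delta_k^2\,\sigma(0,0)$. Finally
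$$\sigma(0,0)=n^{-2}\sum_j\big(nw_j-\Tr(c^2r_j^\sharp)\big)\geq\kappa/2$$
by Lemma~\ref{lem-half}.
\end{proof}

\subsection{The diagonals of a square}
The lower bound for $\sigma(k,k)$ is linear in $\kappa$. We now prove an upper bound of fourth order in $\kappa$. Together they keep $\kappa$ away from zero unless it vanishes.

\begin{prop}\label{prop-square}
Every color $k$ satisfies $\pi_k^3\,\sigma(k,k)\leq2\kappa^4$. Hence, if $\kappa>0$,
$$\delta_k^2\,\pi_k^3\leq4\kappa^3 .$$
\end{prop}

\begin{proof}
Place points $x,y,z,u$, in this cyclic order, at the corners of a square. Let $P$ and $R$ be the operators $(r_k)_\gamma$ for the diagonals $yu$ and $xz$. They are orthogonal projections on $A^{\ot4}$. They act on the Hilbert space $\Hom(\one,A^{\ot4})$, which contains the unit vector $\xi=n^{-2}\iota^{\ot4}$.

We first compute $\|[P,R]\xi\|$. In the graph of $\langle\xi,RPR\xi\rangle$, the component through $y$ and $u$ is a single edge, which can be shrunk and moved away. The other component is an unknotted bigon. Each has value $nw_k$. Thus $\|PR\xi\|^2=\pi_k^2$, and likewise $\|RP\xi\|^2=\pi_k^2$. In the graph of $\langle\xi,PRPR\xi\rangle$, the two diagonals alternate in height. This graph is a Hopf link with $r_k^*r_k$ on each component. Its handedness does not matter, since $\sigma$ is real. Hence $\langle\xi,PRPR\xi\rangle=\pi_k^2(1-\sigma(k,k))$, and
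\begin{equation}\label{eq-comm}
\|[P,R]\xi\|^2=2\pi_k^2\,\sigma(k,k).
\end{equation}

Let $q$ be the sum of the $r_j$ over the noncommuting colors. Let $q_{xy}$, $q_{yz}$, $q_{zu}$, $q_{ux}$ be the corresponding projections for the four sides, and let $U$ be their product. By Lemma~\ref{lem-arc}, they commute with each other and with $P$ and $R$. We claim that
\begin{equation}\label{eq-support}
[P,R]=[P,R]\,U .
\end{equation}
Let $\zeta$ be the full twist of the points $x,y$ along the side that joins them. By the definition of commuting colors, $\zeta$ is the identity on the image of $1-q_{xy}$. One of $\zeta,\zeta^{-1}$ carries the diagonal $yu$ to the arc $\gamma'$ from $y$ to $u$ that passes on the other side of $x$, outside the square. So $P'=(r_k)_{\gamma'}$ equals $\zeta^{\pm1}P\zeta^{\mp1}$, and it agrees with $P$ on the image of $1-q_{xy}$. But $\gamma'$ misses the diagonal $xz$, so $P'$ commutes with $R$. Hence $[P,R](1-q_{xy})=0$. The same argument applies to the other three sides, which proves \eqref{eq-support}.

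The square with one diagonal is a plane graph. So $\|PU\xi\|^2=\langle\xi,PU\xi\rangle$ is the probability that this diagonal has color $k$ and all four sides are noncommuting. By (P3) this equals $\pi_k\beta^2$, where $\beta$ is the probability that $r(y,x)$ and $r(x,u)$ are both noncommuting, given $r(y,u)=k$. By (P1), $\pi_k\beta\leq\kappa^2$. Thus $\|PU\xi\|^2\leq\kappa^4/\pi_k$, and the same bound holds for $\|RU\xi\|^2$. Now \eqref{eq-comm} and \eqref{eq-support} give
$$2\pi_k^2\,\sigma(k,k)\leq\big(\|RU\xi\|+\|PU\xi\|\big)^2\leq4\kappa^4/\pi_k .$$
This is the first assertion. The second follows from Lemma~\ref{lem-sigma}.
\end{proof}

\subsection{Eigenvalues of $\Lambda_0$}
The operator $n\Lambda_0$ encircles a strand by an unlabelled meridian. So $\Lambda_0$ acts on each simple constituent $Z$ of $A$ by a scalar $s_Z$, and $s_\one=1$. We have $|s_Z|\leq1$, since the braiding is unitary. The scalar is real, since the orientation of the meridian is immaterial.

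\begin{lemma}\label{lem-gap}
Suppose that $A$ is minimal and $\rho\leq2^{-\lambda-2}$. Then $s_Z\leq1-\kappa\,2^{-2\lambda-3}$ for every simple constituent $Z\neq\one$ of $A$.
\end{lemma}

\begin{proof}
Let $h=\sum_lh(l)r_l$ be the orthogonal projection onto the $Z$-isotypic part of $A$. By (P2), the identity $h=h^*h$ reads
$$h(l)=n\,\E\big[\,\overline{h(r(y,x))}\,h(r(y,x'))\ \big|\ r(x,x')=l\,\big].$$
In particular $h(0)>0$. The function $\varphi(l)=1-\operatorname{Re}h(l)/h(0)$ is therefore a constant multiple of $D(l)^2$, where $D$ is as in Lemma~\ref{lem-triangle} with $p=2$. Since $h\iota=0$, we have $\sum_l\pi_l\,\varphi(l)=1$. Lemma~\ref{lem-triangle} and Proposition~\ref{prop-dist}(ii) now give $\varphi(j)\geq2^{-2\lambda-2}$ for all $j\neq0$. By \eqref{eq-orth} and Lemma~\ref{lem-sigma},
$$1-s_Z=1-\frac{\Tr(h\Lambda_0)}{\Tr h}=\sum_j\nu_0(j)\,\varphi(j)\geq\frac{\kappa}{2}\,2^{-2\lambda-2}.$$
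This is the assertion.
\end{proof}

\section{Minimal \'etale algebras}

We construct the operators $\Theta_t$ of Lemma~\ref{lem-mix} in two ways. The first uses colors, and corresponds to Babai's choice of a random base \cite{Ba}. The second uses the braiding, and is modelled on the random subproducts of Erd\H os and R\'enyi \cite{ER}.

In both constructions we place points $0,1,\ldots,t$ in a row. We form traces by closing each strand behind the row, in its own plane perpendicular to the row.

\begin{lemma}\label{lem-theta1}
For $X=A$ and $t\geq1$ there is $\Theta_t$ with property {\rm(1)} of Lemma~\ref{lem-mix} and
$$\tau(\Theta_t^2)=\sum_jw_j\,(1-\partial(j))^t\leq1+n(1-\delta)^t .$$
\end{lemma}

\begin{proof}
Join the points $1,\ldots,t$ to $0$ by arcs $\gamma_1,\ldots,\gamma_t$ that lie in front of the row and have disjoint interiors. For $\mathbf i=(i_1,\ldots,i_t)\in I^t$ put $p_{\mathbf i}=\prod_a(r_{i_a})_{\gamma_a}$. These are mutually orthogonal projections with sum $\id$. The projection $e=(J/n)\ot\id^{\ot t}$ has image isomorphic to $A^{\ot t}$. Put
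$$\Theta_t=n\sum_{\mathbf i}p_{\mathbf i}\,e\,p_{\mathbf i}.$$
Then $\Theta_t/n$ is the average of the conjugates of $e$ by the unitaries $\sum\pm p_{\mathbf i}$. This is property (1).

In the graph of $n^2\Tr(ep_{\mathbf i}ep_{\mathbf i})$, the strand over $0$ is cut twice and contracts to two vertices $x,x'$. The strand over each $a\geq1$ is a circle bounding an empty disc, and it contracts to a vertex. What remains is a plane graph of $t$ paths from $x$ to $x'$, labelled $r_{i_a}^*r_{i_a}$. By (P2),
$$\sum_ir_i^*r_i=n\sum_j(1-\partial(j))\,r_j .$$
Summing over $\mathbf i$ produces the $t$-th Schur power of this element. Hence $\Tr(\Theta_t^2)=n^t\sum_j(1-\partial(j))^t\,nw_j$.
\end{proof}

\begin{lemma}\label{lem-theta2}
For $X=A$ and $t\geq1$ there is $\Theta_t$ with property {\rm(1)} of Lemma~\ref{lem-mix} and
$$\tau(\Theta_t^2)=\Tr\Big(\Big(\frac{\id+\Lambda_0}{2}\Big)^{t-1}\Big).$$
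\end{lemma}

\begin{proof}
For $S\subseteq\{1,\ldots,t-1\}$, let $\gamma_S$ be the arc that runs monotonically from $0$ to $t$, behind the points of $S$ and in front of the other points. The projection $p_S=(r_0)_{\gamma_S}$ is conjugate to $m^*m\ot\id^{\ot(t-1)}$. So its image is isomorphic to $A^{\ot t}$. Let $\Theta_t/n$ be the average of the $p_S$.

In the graph of $\Tr(p_Sp_{S'})$, the circles over $0$ and $t$ contract to vertices. The two arcs then form an unknotted circle $C$. Consider the circle over $a$, for $0<a<t$. If $a$ lies in exactly one of $S,S'$, this circle is a meridian of $C$ and inserts $n\Lambda_0$. Otherwise it surrounds both arcs or neither. It can then be pulled off, and it contributes a factor $n$. Thus
$$\Tr(p_Sp_{S'})=n^{t-1}\Tr\big(\Lambda_0^{|S\triangle S'|}\big).$$
Averaging over $S$ and $S'$ gives the formula.
\end{proof}

\begin{theorem}\label{th-main}
Let $A$ be a minimal connected \'etale algebra of dimension $n$ in a unitary braided fusion category.

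{\rm(i)} If $c^2=\id$ on $A\ot A$, then there is a primitive permutation group $G$ on a set $\Omega$ of $n$ points, and a braided equivalence $\langle A\rangle\simeq\Rep G$ that takes $A$ to $\C^\Omega$.

{\rm(ii)} Otherwise
$$\cn(A)\leq2^{12+4\sqrt{\log_2n}}-1 .$$
In particular $\dim\langle A\rangle\leq\exp(n^{o(1)})$.
\end{theorem}

\begin{proof}
(i) The category $\langle A\rangle$ is symmetric and has trivial twist. By Deligne's theorem it is equivalent to $\Rep G$ for a finite group $G$ \cite[Section 9.9]{EGNO}. An \'etale algebra in $\Rep G$ is the function algebra of a $G$-set $\Omega$. The action is faithful because $A$ generates, transitive because $A$ is connected, and primitive because $A$ is minimal.

(ii) Here $\kappa>0$. We show that Lemma~\ref{lem-mix} applies with $\eta=2^{-7\lambda/2-7}$.

Suppose first that $\rho\geq2^{-2\lambda-5}$. Then $\delta\geq\eta$ by Proposition~\ref{prop-dist}(i), and Lemma~\ref{lem-theta1} supplies the $\Theta_t$.

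Now suppose that $\rho<2^{-2\lambda-5}$. Then Proposition~\ref{prop-dist}(ii) applies, and $\pi_\omega^3\geq1/2$. If $\omega$ were commuting, we would have $\kappa\leq\rho$, and Proposition~\ref{prop-square} would give
$$\tfrac12\,\rho^2\,2^{-2\lambda-2}\leq\delta_\omega^2\,\pi_\omega^3\leq4\kappa^3\leq4\rho^3 .$$
This says that $\rho\geq2^{-2\lambda-5}$, a contradiction. So $\omega$ is noncommuting and $\kappa\geq1/2$. By Lemma~\ref{lem-gap}, every simple constituent $Z\neq\one$ of $A$ satisfies
$$0\leq(1+s_Z)/2\leq1-2^{-2\lambda-5}\leq1-\eta .$$
Hence Lemma~\ref{lem-theta2} supplies the $\Theta_t$.

In both cases
$$\cn(A)\leq4+2^{9+7\lambda/2}\,(\ln2)\,\big(8+\tfrac72\lambda+\tfrac12\lambda^2\big).$$
The last factor is at most $10\cdot2^{\lambda/2}$. So $\cn(A)\leq4+7\cdot2^{9+4\lambda}\leq2^{12+4\lambda}-1$. The bound on the dimension follows from \eqref{eq-order}.
\end{proof}

\begin{remark}
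The dimension $n$ need not be an integer, and if it is not, then (ii) applies. This is relevant in two settings. First, a maximal fusion subcategory of index $n$ in a unitary fusion category $\mathcal C$ gives a minimal \'etale algebra of dimension $n$ in the center $\cZ(\mathcal C)$ \cite[Theorem 4.10]{DMNO}. Second, an irreducible local extension of index $n$ of a completely rational conformal net is given by a commutative Q-system $A$ \cite{LRe}. It is minimal when there is no intermediate net. The even vertices of the principal graph are the simple objects of $\langle A\rangle$. So unless $A$ comes from a permutation group, the subfactor has depth at most $2\cn(A)+1=n^{o(1)}$.
\end{remark}

\section{Maximal Hopf subalgebras}

Let $K\subsetneq H$ be semisimple Hopf algebras, of index $n=\dim H/\dim K$. We assume that $\Rep H$ has a unitary structure. Then its center $\cB=\cZ(\Rep H)$ is a unitary braided fusion category \cite{G1}. The dual $H^*$ is a connected \'etale algebra in $\cB$, and it contains the subalgebra
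$$A=\Hom_K(H,\C)=\{f\in H^*: f(kh)=\eps(k)f(h)\text{ for all }k\in K,\ h\in H\}.$$
We use two known facts about this algebra.
\begin{enumerate}
\item[(H1)] The assignment $K\mapsto A$ is an order-reversing bijection from the Hopf subalgebras of $H$ to the \'etale subalgebras of $H^*$, and $\dim A=n$. This is \cite[Theorem 4.10]{DMNO} for the category of $H$-comodules.
\item[(H2)] As an $H$-module, $A\cong\Ind\one$. The tensor category of $A$-modules in $\Rep H$ is equivalent to $\Rep K$, and the free module functor corresponds to restriction \cite[Proposition 6.1]{BN}.
\end{enumerate}
By (H1), $K$ is maximal among the proper Hopf subalgebras if and only if $A$ is minimal.

\begin{definition}
A maximal Hopf subalgebra is of \emph{group type} if $c^2=\id$ on $A\ot A$. The primitive group $G$ of Theorem~\ref{th-main}(i) is then called the \emph{group of the inclusion}. We write $b(G)$ for its minimal base size.
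\end{definition}

\subsection{The dichotomy for depth}

\begin{theorem}\label{th-hopf}
Let $H$ be a semisimple Hopf algebra such that $\Rep H$ has a unitary structure. Let $K$ be a maximal Hopf subalgebra of index $n$.

{\rm(i)} Suppose that $K$ is of group type, with group $G$. Then there are a transitive subgroup $\Gamma\leq G$ with point stabilizer $\Delta$, a Drinfeld twist $F$ of $\C\Delta$, and a surjective Hopf algebra map
$$\phi:H\longrightarrow(\C\Gamma)^F\quad\text{with}\quad\phi(K)=(\C\Delta)^F .$$
Moreover $|d(K,H)-d(\C\Delta,\C\Gamma)|\leq1$ and $d(K,H)\leq2b(G)$.

{\rm(ii)} If $K$ is not of group type, then
$$d(K,H)\leq2^{13+4\sqrt{\log_2n}}.$$
\end{theorem}

\begin{proof}
(ii) By (H2), the module $V$ of Proposition~\ref{prop-depth} is the image of $A$ under the tensor functor $\cB\to\Rep H\to\Rep K$. So $d(K,H)\leq2\cn(A)+2$, and Theorem~\ref{th-main}(ii) applies.

(i) Let $\cD$ be the fusion subcategory of $\Rep H$ generated by $A$. The forgetful functor $\Rep G\to\cD$ is central and dominant. By \cite[Lemma 3.5]{DMNO} it is the free module functor of a connected \'etale algebra in $\Rep G$. Such an algebra has the form $\C^{G/\Gamma}$. So $\cD\simeq\Rep\Gamma$, and the functor is restriction. Since $\Hom_H(\one,A)=\C$, the group $\Gamma$ is transitive on $\Omega$.

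Every object of $\cD$ is a summand of an object restricted from $G$. By naturality, the half-braiding of $A$ with $\cD$ is therefore the usual symmetry of $\Rep\Gamma$. Hence the $A$-modules in $\cD$ form the tensor category $\Rep\Delta$. By (H2), this is the subcategory $\cD'$ of $\Rep K$ generated by $V$, and $\cD\to\cD'$ is restriction from $\Gamma$ to $\Delta$.

The forgetful functor of $\cD'$ is a fiber functor on $\Rep\Delta$, so it is given by a twist $F$ of $\C\Delta$. The forgetful functor of $\cD$ factors through it. By Tannakian reconstruction, the quotient of $H$ belonging to $\cD$ is $(\C\Gamma)^F$, and the image of $K$ in it is $(\C\Delta)^F$.

The module $V$ corresponds to the $\Delta$-module $\C^\Omega$. So the number $e$ of Proposition~\ref{prop-depth} is the same for $K\subset H$ and for $\C\Delta\subset\C\Gamma$, and the two depths differ by at most one. Finally, $G$ has a base of size $b(G)$ that contains the point fixed by $\Delta$. Thus $\Delta$ has a regular orbit on $\Omega^{b(G)-1}$. This gives $e\leq b(G)-1$ and $d(K,H)\leq2b(G)$.
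\end{proof}

We combine this with two results that depend on the classification of finite simple groups. Let $G$ be primitive of degree $n$. Liebeck \cite{Li} proved that $b(G)<9\log_2n$ unless
\begin{equation}\label{eq-cameron}
(A_m)^r\leq G\leq S_m\wr S_r,\qquad n=\binom mk^r,
\end{equation}
where $G$ acts on $r$-tuples of $k$-subsets of an $m$-set. Halasi, Liebeck and Mar\'oti \cite[Corollary 1.3]{HLM} proved that $b(G)\leq\max\{\sqrt n,25\}$ unless $G$ contains $A_n$.

\begin{cor}\label{cor-hopf}
Let $K\subset H$ be as in Theorem~\ref{th-hopf}.

{\rm(i)} If $d(K,H)>2^{13+4\sqrt{\log_2n}}$, then $K$ is of group type and its group is as in \eqref{eq-cameron}.

{\rm(ii)} If $n\geq2^{121}$ and $d(K,H)>2\sqrt n$, then $K$ is of group type and its group is $S_n$ or $A_n$.
\end{cor}

\begin{proof}
For (i), use $18\lambda^2\leq2^{13+4\lambda}$. For (ii), we have $\lambda\geq11$. Then $13+4\lambda\leq1+\lambda^2/2$, and so $2^{13+4\lambda}\leq2\sqrt n$.
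\end{proof}

\subsection{Examples}

\begin{example}
The order of magnitude in Corollary~\ref{cor-hopf}(ii) is best possible. For $m\geq5$ the maximal subgroup $S_2\times S_{m-2}$ of $S_m$ has index $n=\binom m2$. Its depth is $2\lceil2(m-1)/3\rceil-1$ by \cite{FKR}, which is asymptotic to $\frac43\sqrt{2n}$.
\end{example}

\begin{example}
Let $N$ be a nonabelian minimal normal subgroup of a finite group $L$. Then $\C^{L/N}$ is a maximal Hopf subalgebra of $\C^L$. Here $A=\C N$, braided by conjugation, so the inclusion is not of group type. A cocycle deformation does not change the categories of comodules. Theorem~\ref{th-hopf}(ii) therefore applies to every cocycle deformation of this inclusion, with a bound that depends only on $|N|$.
\end{example}

\begin{example}
Maximality cannot be omitted. Let $L$ be a fixed nonabelian finite group. Take $H=\C^L\ot\C S_m$ and $K=1\ot\C S_{m-1}$, of index $n=m|L|$. The module $V$ is a multiple of the restriction of the natural permutation module, so $d(K,H)\geq2m-3$ grows linearly with $n$. On the other hand, $\Ind\one$ generates $\Rep H$, whose Grothendieck ring is not commutative. So $K\subset H$ does not map onto a twisted inclusion of group algebras of index $n$.
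\end{example}

\begin{remark}
We do not claim that the bound in Theorem~\ref{th-hopf}(ii) has the right order of magnitude. Liebeck's theorem suggests $O(\log n)$, and we have not proved this. The loss comes from the growth estimate in Section~4. We have also not removed the unitarity hypothesis, which is used in Lemmas~\ref{lem-mix} and~\ref{lem-pos} and in Proposition~\ref{prop-square}.
\end{remark}

\end{document}
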